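\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cz}{\mu_{\scriptscriptstyle\mathrm{CZ}}}
\newcommand{\nul}{\operatorname{null}}

\begin{document}

\title[Maslov class rigidity from the fundamental selector]{Maslov class rigidity from the fundamental action selector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kerman's theorem on the Maslov class of displaceable, nonpositively curved Lagrangian submanifolds of closed symplectically aspherical manifolds. The original proof rests on an action selector built for the purpose. We show that the classical selector of the fundamental class suffices, if it is applied to a bump function whose height is chosen by the intermediate value theorem. The argument also removes the Morse--Bott hypothesis and sharpens the bound in the nonorientable case.
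\end{abstract}

\maketitle

\section{INTRODUCTION}

The Maslov class of a Lagrangian embedding obeys constraints which do not hold for Lagrangian immersions. The first of these were found by Viterbo \cite{vi} and Polterovich \cite{po}. In \cite{ke}, Kerman carried Viterbo's constraints over to displaceable Lagrangian submanifolds of closed manifolds $(M,\om)$ which are \emph{symplectically aspherical}, meaning that $\om$ and $c_1$ both vanish on $\pi_2(M)$. The purpose of this paper is to derive Kerman's theorem directly from the standard properties of Schwarz's action selector.

Let $i\colon L\hookrightarrow M$ be a Lagrangian submanifold. Both $M$ and $L$ are assumed closed and connected. A loop $\gamma$ in $L$ which is contractible in $M$ has a Maslov index $\mu_L(\gamma)\in\Z$ and an area $\om(\gamma)\in\R$, computed from a spanning disc. By asphericity these depend only on the free homotopy class of $\gamma$ in $L$, and they define homomorphisms on the kernel of $i_*\colon\pi_1(L)\to\pi_1(M)$. We call $L$ {\bf displaceable} if some Hamiltonian diffeomorphism moves it off itself, and we write $e(L)$ for its displacement energy.

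Let $g$ be a metric on $L$ of nonpositive sectional curvature. The {\bf nullity} $\nul(\gamma)$ of a closed geodesic $\gamma\colon\R/\Z\to L$ is the dimension of its space of periodic Jacobi fields. Such a field $\xi$ is parallel, because
$\int|\nabla_t\xi|^2=\int\langle R(\xi,\dot\gamma)\dot\gamma,\xi\rangle\le 0$. Hence
\begin{equation}\label{null}
\nul(\gamma)\le\dim L .
\end{equation}

We will prove the following.

\begin{Theorem}\label{main}
Let $(M,\om)$ be a closed symplectically aspherical manifold of dimension $2n$, let $L\subset M$ be a displaceable Lagrangian submanifold, and let $g$ be a metric on $L$ of nonpositive sectional curvature. For every $\kappa>0$ there is a nonconstant closed geodesic $\gamma$ of $g$, contractible in $M$, such that
\[
n+1-\nul(\gamma)\le\mu_L(\gamma)\le n+1
\qquad\text{and}\qquad
0<\om(\gamma)<e(L)+\kappa .
\]
\end{Theorem}

Suppose that the energy functional of $g$ is Morse--Bott, and let $d_g$ be the largest dimension of a critical manifold of nonconstant closed geodesics. Then $\nul(\gamma)\le d_g$, so $\gamma$ gives a class $A\in\ker i_*$ with
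\[
\om(A)>0\qquad\text{and}\qquad \mu_L(A)\in[n+1-d_g,\;n+1].
\]
By \eqref{null}, the minimal Maslov number of $L$ lies in $[1,n+1]$. This is Theorem~1.1 of \cite{ke}, except that the upper bound there is $n+2$ when $L$ is not orientable.

\subsection{Maslov class rigidity and the choice of selector}

The general strategy is Viterbo's \cite{vi}. A bump function of the distance to $L$ generates a reparametrized geodesic flow. A selector picks out a periodic orbit of known Conley--Zehnder index, and this index controls the Maslov index of the underlying geodesic. The main difficulty is that the outcome depends on whether the orbit lies in the concave or in the convex part of the bump.

Kerman points out in \cite[\S1.1]{ke} that the selector of the fundamental class gives the lower bound $n-d_g$, which says nothing for tori; see also his work with \c{S}irik\c{c}i \cite{ks}. To gain the missing unit he constructs a second selector, one degree away, for pinned Hamiltonians whose flows fail to minimize Hofer length. He proves that it is well defined and continuous, and then locates its orbit by a limiting argument in a two-parameter family of Hamiltonians. Ginzburg \cite{gi} adapted this proof to stable coisotropic submanifolds, which include Lagrangian tori, and obtained for them an area bound like the one above. He too uses a pinned selector and a limiting argument. These are the closest proofs known to us.

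Our observation is that the fundamental selector $\sigma$ already gives the desired interval when its orbit lies in the convex part, and that this is easy to arrange. Since $L$ is displaceable, we can scale the bump $H$ so that $\sigma(H)$ lies \emph{just below} $\max H$. An orbit near the top of the bump with this action would project to a geodesic of bounded length and very small negative area, and there is no such geodesic. So we need no new Floer-theoretic construction, no curve shortening, no specially designed perturbation of $H$, and no limit of bump functions.

Three further ingredients have earlier sources. Playing the continuity of a selector against gaps in the action spectrum is a standard device, used in \cite{vi,fgs,ke,gi}. Proposition~\ref{index} is a form of the index relation of Duistermaat, Viterbo and Weber \cite{du,vi,we}, see also \cite{ks}; we prove it directly from the linearized flow, as Ginzburg does for flat metrics. Finally, the idea of passing from $\om(\gamma)\ge0$ to $\om(\gamma)>0$ by a perturbation comes from \cite{vi} and is used in \cite{ke}. There $L$ is perturbed, whereas we perturb $\om$.

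\subsection{Maslov class rigidity and holomorphic curves}

Under other hypotheses, holomorphic curves give the sharper conclusion that there is a class of Maslov index two. This is known for tori in $\C^n$ by Cieliebak and Mohnke \cite{cm}, for aspherical spin Lagrangians in $\C^n$ by Fukaya and Irie \cite{fu,ir}, and for displaceable monotone orientable aspherical Lagrangians by Damian \cite{da}. See \cite{fl,li} for recent developments. These works rely on neck stretching, virtual techniques or Lagrangian Floer homology, none of which is used here.

\subsection{Organization}

Section~\ref{sec:prelim} states the standard facts that we quote about the Conley--Zehnder index and the selector. In Section~\ref{sec:radial} we compute actions and indices for radial Hamiltonians near $L$. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{HAMILTONIAN FLOWS AND THE FUNDAMENTAL SELECTOR}\label{sec:prelim}

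Let $S^1=\R/\Z$. A Hamiltonian $H\in C^\infty(S^1\times M)$ defines a vector field by $i_{X_H}\om=-dH_t$, with flow $\phi_H^t$. Put $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$, so that $e(L)$ is the infimum of $\|K\|$ over all $K$ with $\phi^1_K(L)\cap L=\emptyset$. Let $\PP(H)$ be the set of contractible $1$-periodic orbits. The {\bf action} of $x\in\PP(H)$ is
\[
\AC_H(x)=\int_0^1H(t,x(t))\,dt-\int_{D^2}u^*\om ,
\]
where $u$ is any disc spanning $x$.

\subsection{The Conley--Zehnder index}

Let $S(t)$ be a loop of symmetric real-linear operators on $\C^k$. Call $S$ {\bf nondegenerate} if the system $\dot z=iS(t)z$ has no nonzero $1$-periodic solution. In that case the system has a Conley--Zehnder index $\cz(S)\in\Z$, with the following properties; see \cite[\S\S2.4--2.5]{sa} and \cite{rs}.

\begin{itemize}
\item[{\bf(C1)}] It is invariant under homotopies through nondegenerate systems, and additive under direct sums.
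\item[{\bf(C2)}] If $S$ is constant, invertible and of norm less than $2\pi$, then $\cz(S)$ is half the signature of $S$.
\item[{\bf(C3)}] A change of variables $z\mapsto U(t)z$, where $U$ is a loop of unitary matrices, adds $2\deg(\det U)$ to the index.
\item[{\bf(C4)}] Let $S$ be arbitrary, with a $d$-dimensional space of periodic solutions. For all small $\eps>0$ the loop $S+\eps$ is nondegenerate, and every nondegenerate $S'$ with $\|S'-S\|_{C^0}<\eps$ satisfies
\[
\cz(S+\eps)-d\le\cz(S')\le\cz(S+\eps).
\]
\end{itemize}

Property (C4) comes from the description of index differences as the spectral flow of the self-adjoint operators $i\partial_t+S$. Their eigenvalues increase with $S$, exactly $d$ of them cross zero between $S-\eps$ and $S+\eps$, and $S-\eps<S'<S+\eps$. Note also that the change of variables in (C3) adds the same number $2\deg(\det U)$ to the Maslov index of any loop of Lagrangian subspaces of $\C^k$.

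For $x\in\PP(H)$, the linearized flow along $x$ takes the form $\dot z=iS(t)z$ in a symplectic trivialization which extends over a spanning disc. If $S$ is nondegenerate we say that $x$ is, and we set $\cz(x)=\cz(S)$. Thus a maximum of a $C^2$-small Morse function has index $-n$. We call $H$ nondegenerate if all elements of $\PP(H)$ are. Such Hamiltonians are $C^\infty$-dense.

\subsection{The fundamental selector}

For nondegenerate $H$, let $\sigma(H)$ be the lowest action level at which the fundamental class $[M]$ is represented in the Floer complex of $H$. This selector is due to Schwarz \cite{sc}. We use the following facts about it.

\begin{itemize}
\item[{\bf(S1)}] If $H$ is nondegenerate, then $\sigma(H)=\AC_H(x)$ for some $x\in\PP(H)$ with $\cz(x)=-n$.
\item[{\bf(S2)}] $\sigma$ extends $C^0$-continuously to all Hamiltonians, and $\sigma(0)=0$.
\item[{\bf(S3)}] Let $H\ge0$ be autonomous and not identically zero. If $H=\max H$ on a nonempty open set, and the only critical values of $H$ are $0$ and $\max H$, then $\sigma(H)>0$.
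\item[{\bf(S4)}] If $\phi^1_K$ displaces the support of $H$, then $\sigma(H)\le\|K\|$.
\end{itemize}

Property (S1) is immediate from the definition. For the others, with our sign conventions, see \cite[\S1.1 and Theorem~1]{fgs}.

Call $x\in\PP(H)$ a {\bf carrier} for $H$ if $\AC_H(x)=\sigma(H)$ and $x$ is a $C^\infty$-limit of orbits $x_j\in\PP(H_j)$ of index $-n$, where the $H_j$ are nondegenerate and converge to $H$ in $C^\infty$. Every $H$ has a carrier. Indeed, take any nondegenerate $H_j\to H$, choose $x_j$ by (S1), pass to a subsequence along which $x_j(0)$ converges, and apply (S2).

\section{RADIAL HAMILTONIAN FLOWS NEAR $L$}\label{sec:radial}

\subsection{Orbits and their actions}

Identify $T^*L$ with $TL$ by means of $g$, and give it the symplectic form $d(p\,dq)$. For small $r>0$, Weinstein's theorem identifies a neighborhood of $U_r=\{|p|\le r\}$ with a neighborhood of $L$ in $M$. Let $h\colon[0,\infty)\to\R$ be smooth, constant near $0$, and zero on $[r,\infty)$. Then $H=h(|p|)$ extends by zero to $M$. Its equations of motion are
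\begin{equation}\label{flow}
\dot q=\frac{h'(|p|)}{|p|}\,p,\qquad \nabla_tp=0 .
\end{equation}

A nonconstant orbit $x=(q,p)\in\PP(H)$ therefore lies on a level $|p|=s\in(0,r)$. We associate to it the \emph{reversed} projection
\[
\gamma_x(t)=q(-t).
\]
This is a nonconstant closed geodesic of length $|h'(s)|$ which is contractible in $M$. Span $x$ by a disc bounding $q$ together with the cylinder $(q(t),\lambda p(t))$, $0\le\lambda\le1$. The cylinder has area $\int_x p\,dq=sh'(s)$, so
\begin{equation}\label{action}
\AC_H(x)=h(s)-sh'(s)+\om(\gamma_x).
\end{equation}

\subsection{The index of a carrier}

Let $E\to S^1$ be a Euclidean vector bundle with a metric connection $\nabla$, and let $B$ and $D$ be symmetric endomorphisms of $E$. Consider the system
\begin{equation}\label{linear}
\nabla_t\xi=B\eta,\qquad\nabla_t\eta=-D\xi .
\end{equation}
Put $z=\eta+i\xi\in E\otimes\C$. In a unitary trivialization of $E\otimes\C$ the system has the form $\dot z=iS(t)z$, and adding $\eps$ to both $B$ and $D$ adds $\eps$ to $S$. In the same trivialization the fibers of $E$ form a loop of Lagrangian subspaces, with Maslov index $\mu(E)$. For a nondegenerate system set
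\[
I(E,\nabla,B,D)=\cz(S)-\mu(E).
\]
This integer is independent of the trivialization by (C3). By (C1) it is additive under direct sums and invariant under nondegenerate homotopies.

\begin{Lemma}\label{saddle}
If $B$ is negative definite and $D$ is positive definite, then \eqref{linear} is nondegenerate and $I(E,\nabla,B,D)=0$.
\end{Lemma}

\begin{proof}
A nonzero solution cannot be periodic, since
\[
\tfrac{d}{dt}\langle\xi,\eta\rangle=\langle B\eta,\eta\rangle-\langle D\xi,\xi\rangle<0 .
\]
The triples $(\nabla,B,D)$ with $B<0<D$ form a convex set, so on such triples $I$ depends only on $E$. If $E$ is trivial, take the trivial connection, $B=-1$ and $D=1$; then $I=0$ by (C2). In general $E\oplus E$ is orientable, hence trivial, and so $2I=0$.
\end{proof}

\begin{Proposition}\label{index}
Let $g$ have nonpositive sectional curvature. Let $x$ be a carrier for $H=h(|p|)$ lying on a level $|p|=s$ where $h'(s)<0<h''(s)$. Then
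\[
n+1-\nul(\gamma_x)\le\mu_L(\gamma_x)\le n+1 .
\]
\end{Proposition}

\begin{proof}
Write $x=(q,p)$ and $E=q^*TL$. Describe a tangent vector along $x$ by the variation $\xi$ of $q$ and the covariant variation $\eta$ of $p$. Then $z=\eta+i\xi$ identifies $x^*TM$ symplectically with $E\otimes\C$. Linearizing \eqref{flow} gives the system \eqref{linear}, with the Levi-Civita connection and
\[
B=\begin{cases}h''(s)&\text{on }\R p,\\ h'(s)/s&\text{on }p^\perp,\end{cases}
\qquad\qquad
D\xi=\frac{h'(s)}{s}\,R(\xi,p)p .
\]
The system splits along the parallel decomposition $E=\R p\oplus p^\perp$. On $\R p$ we have $B>0$ and $D=0$. On $p^\perp$ we have $B<0\le D$, by the curvature hypothesis.

First consider a periodic solution. The component of $\eta$ along $p$ is constant, and it vanishes because $\xi$ is periodic and $h''(s)\ne0$. Hence $\nabla_t\xi=(h'(s)/s)\eta$ and $\nabla_t^2\xi=-R(\xi,\dot q)\dot q$. So $\xi$ is a periodic Jacobi field, and it determines $\eta$. The space of periodic solutions thus has dimension at most $\nul(\gamma_x)$.

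Next add a small $\eps>0$ to $B$ and $D$. By Lemma~\ref{saddle}, the summand $p^\perp$ contributes $0$ to $I$. On $\R p$, trivialized by $p/s$, we get the constant system $\dot\xi=a\eta$, $\dot\eta=-\eps\xi$ with $a=h''(s)+\eps$. Its frequency $\sqrt{a\eps}$ stays in $(0,2\pi)$ as $a$ decreases to $\eps$, so it contributes $1$ by (C1) and (C2). Therefore
\[
I(E,\nabla,B+\eps,D+\eps)=1 .
\]

Finally, let $S$ represent the linearized flow in a unitary trivialization which extends symplectically over a disc spanning $x$. The subbundle $E\subset x^*TM$ is the vertical distribution of $T^*L$. Sliding $x$ to $q$ along the fibers deforms it to the vertical distribution along $q$, which is a Lagrangian complement of $TL$. Hence $\mu(E)=\mu_L(q)=-\mu_L(\gamma_x)$, and
\[
\cz(S+\eps)=1-\mu_L(\gamma_x).
\]
Since $x$ is a carrier, $S$ is a uniform limit of nondegenerate loops of index $-n$. Now (C4) gives
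\[
1-\mu_L(\gamma_x)-\nul(\gamma_x)\le-n\le1-\mu_L(\gamma_x),
\]
which is the assertion.
\end{proof}

\begin{Remark}
If instead $h''(s)<0$, the summand $\R p$ contributes $0$ and the interval becomes $[n-\nul(\gamma_x),n]$. This accounts for the weaker bound in \cite[\S1.1]{ke}, and it is the case we must avoid.
\end{Remark}

\section{PROOF OF THEOREM \ref{main}}\label{sec:proof}

We first prove the theorem with a weak inequality for the area.

\begin{Proposition}\label{weak}
Let $(M,\om)$, $L$ and $g$ be as in Theorem~\ref{main}, and suppose that $\phi_K^1$ displaces $L$. Then there is a nonconstant closed geodesic $\gamma$, contractible in $M$, with
\[
n+1-\nul(\gamma)\le\mu_L(\gamma)\le n+1
\qquad\text{and}\qquad
0\le\om(\gamma)\le\|K\| .
\]
\end{Proposition}

\begin{proof}
{\bf The bump function.} Take $r$ so small that $\phi^1_K$ displaces $U_r$. Fix a smooth function $f\colon[0,\infty)\to[0,\infty)$ with
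\[
f'<0\ \text{ on }[0,r),\qquad f=0\ \text{ on }[r,\infty),\qquad\int_{r/2}^rf>\|K\|+1,
\]
and put $C=f(0)$. Loops in $L$ of length at most $C$ fall into finitely many free homotopy classes. Hence there is a $\delta\in(0,1)$ such that, for every loop $\gamma$ in $L$ of length at most $C$ which is contractible in $M$,
\begin{equation}\label{gap}
\om(\gamma)>-2\delta\quad\Longrightarrow\quad\om(\gamma)\ge0 .
\end{equation}
Choose $\rho\in(0,r/2)$ with $C\rho<\delta$. Let $\chi\colon[0,\infty)\to[0,1]$ be a smooth function which vanishes exactly on $[0,\rho/2]$ and equals $1$ on $[\rho,\infty)$. Set
\[
h(s)=\int_s^\infty\chi f,\qquad H=h(|p|),\qquad m=h(0)=\max H .
\]
Then $m>\|K\|+1$, we have $-C\le h'\le0$ everywhere, and $h'<0<h''$ on $[\rho,r)$. The only critical values of $H$ are $0$ and $m$.

The function $b(s)=h(s)-sh'(s)$ which appears in \eqref{action} satisfies
\begin{equation}\label{intercept}
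|b(s)-m|<\delta\ \text{ for }s\le\rho,
\qquad\quad
0\le b(s)<m+\delta\ \text{ for all }s .
\end{equation}
Indeed, for $s\le\rho$ both $m-h(s)$ and $-sh'(s)$ lie in $[0,C\rho]$, and for $s\ge\rho$ we have $b'(s)=-sh''(s)\le0$.

\medskip
\noindent{\bf The choice of height.} By (S2), the function $\tau\mapsto\tau m-\sigma(\tau H)$ is continuous and vanishes at $\tau=0$. By (S4), its value at $\tau=1$ is at least $m-\|K\|>\delta$. So there is a $\tau\in(0,1)$ with
\[
\sigma(\tau H)=\tau m-\delta .
\]
Let $x$ be a carrier for $\tau H$. Its action is less than $\tau m$, and it is positive by (S3). Constant orbits have action $0$ or $\tau m$, so $x$ is nonconstant. Let $s\in(0,r)$ be its level. The geodesic $\gamma=\gamma_x$ has length $\tau|h'(s)|\le C$, and \eqref{action}, applied to $\tau h$, gives
\begin{equation}\label{key}
\om(\gamma)=\sigma(\tau H)-\tau b(s)=\tau\bigl(m-b(s)\bigr)-\delta .
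\end{equation}

\medskip
\noindent{\bf The position of the carrier.} Since $b(s)<m+\delta$, equation \eqref{key} shows that $\om(\gamma)>-2\delta$. Hence $\om(\gamma)\ge0$ by \eqref{gap}. Putting this back into \eqref{key} gives $m-b(s)\ge\delta$, and so $s>\rho$ by \eqref{intercept}. Thus $\tau h'(s)<0<\tau h''(s)$, and Proposition~\ref{index} gives the bounds on $\mu_L(\gamma)$. Lastly, $\om(\gamma)\le\sigma(\tau H)\le\|K\|$ by \eqref{key} and (S4), since $b(s)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Proposition~\ref{weak} after moving $\om$ slightly in the direction of $-\mu_L$.

Fix an $\om$-compatible almost complex structure on $M$, with its Hermitian metric. Along $L$, the line bundle $(\Lambda^n_\C TM)^{\otimes2}$ has the unit section $(e_1\wedge\dots\wedge e_n)^{\otimes2}$, where $e_1,\dots,e_n$ is any orthonormal basis of $TL$ for this metric. The Maslov index of a disc with boundary on $L$ is the winding number of this section in a trivialization over the disc. Extend the section to a unit section near $L$, and choose a unitary connection on the line bundle for which it is parallel near $L$. The Chern form $\beta$ of this connection is closed, vanishes near $L$, and represents $2c_1$. By Stokes' theorem, its integral over a disc with boundary on $L$ is the Maslov index of the disc.

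Choose $K$ such that $\phi^1_K$ displaces $L$ and $\|K\|<e(L)+\kappa$. For small $\lambda\ge0$ the form $\om_\lambda=\om-\lambda\beta$ is symplectic, vanishes on $\pi_2(M)$, and has $L$ as a Lagrangian submanifold. The classes $c_1$ and $\mu_L$ do not change along this deformation, so $(M,\om_\lambda)$ is symplectically aspherical. The time-one map of $K$ with respect to $\om_\lambda$ depends continuously on $\lambda$, so it still displaces the compact set $L$ when $\lambda$ is small.

Fix such a $\lambda>0$ with $\|K\|+\lambda(n+1)<e(L)+\kappa$. Proposition~\ref{weak} for $(M,\om_\lambda)$ yields a nonconstant closed geodesic $\gamma$, contractible in $M$, with
\[
n+1-\nul(\gamma)\le\mu_L(\gamma)\le n+1
\qquad\text{and}\qquad
0\le\om(\gamma)-\lambda\mu_L(\gamma)\le\|K\| .
\]
By \eqref{null} we have $\mu_L(\gamma)\ge1$. Therefore
\[
0<\lambda\le\om(\gamma)\le\|K\|+\lambda(n+1)<e(L)+\kappa .\qedhere
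\]
\end{proof}

\end{document}
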